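\documentclass[11pt]{article}

\usepackage[text={400pt, 600pt}, centering]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sgn}{sgn}

\title{\bfseries Leaper Frameworks on Rectangular Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The framework of the $(p,q)$-leaper on a grid has a joint at every grid point and a bar for every move. Beluhov found the square grids on which the framework of a free leaper is rigid, and asked for the rectangular ones.

We answer this question. For the grid of height $h$ and width $w$, let $N$ be the number of residues modulo $p^2+q^2$ which are not of the form $px+qy$ with $0 \le x < w-p-q$ and $0 \le y < h-p-q$. On every grid with more than one cell, the framework is rigid if and only if $N \le 1$. When $N \ge 2$ and $h, w \ge p+q$, it flexes with exactly $2N-3$ degrees of freedom. The minimal rigid grids can be read off from the Euclidean algorithm for $p$ and $q$. Rigidity and infinitesimal rigidity coincide on all grids, but for every $p \ge 3$ they differ from global rigidity.
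\end{abstract}

\section{Introduction} \label{intro}

Put a hinge at every point of a rectangular array of integer points, and join two hinges by a stiff bar whenever they are a knight's move apart. The result is a bar-and-joint framework. It is flexible if its shape can be changed continuously within the plane, and rigid if not. (Section \ref{prelim} has the formal definitions.)

The knight may be replaced with the $(p,q)$-leaper $L$, whose moves are the vectors $(\pm p, \pm q)$ and $(\pm q, \pm p)$. We then speak of a leaper framework. Such a framework is connected on large grids only when $L$ is free, that is, when $p$ and $q$ are coprime and of opposite parity \cite{K}. We assume throughout that $L$ is free and $1 \le p < q$.

These frameworks come from the work of Solymosi and White \cite{SW} on bipartite frameworks with bars of equal length. They showed that the knight's framework on the $5 \times 5$ grid is infinitesimally rigid. They also conjectured that the framework of $L$ is infinitesimally rigid exactly when both sides of the grid are at least $2(p+q)-1$.

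Beluhov \cite{B1} proved that the framework is rigid on the square grid $\Phi$ of side $2(p+q)-1$, and that it becomes flexible when one row is removed. This settles all square grids. He also proved rigidity on the grid $\Theta$ of size $(p+2q) \times 2(p+q)$, which refutes the ``only if'' half of the conjecture when $p \ge 2$, and he observed that a grid with a side of at most $p+q$ is always flexible. He left the classification of rectangular grids as the main open problem of the subject, and we know of no later progress on it. (The directional rigidity of \cite{B2}, which is also governed by continued fractions, is a different property.)

Here we solve this problem. Given the grid of height $h$ and width $w$, let $N$ count the residues modulo $p^2+q^2$ which are missed by the numbers
\[ px+qy, \qquad 0 \le x < w-p-q, \quad 0 \le y < h-p-q. \]
Our main result, Theorem \ref{main}, says that on every grid with more than one cell
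\[ \text{the framework of $L$ is rigid} \quad \Longleftrightarrow \quad N \le 1. \]
The number $N$ also measures how flexible the framework is. If $h, w \ge p+q$ and $N \ge 2$, then the nearby placements with the same bar lengths form a manifold, and there are exactly $2N-3$ degrees of freedom.

For example, the minimal rigid grids of the knight are $5 \times 5$ and $4 \times 7$, up to transposition. For the zebra, which is the $(2,3)$-leaper, they are $9 \times 9$, $8 \times 10$, $7 \times 12$, and $6 \times 17$. We obtain the corresponding list for every $L$, and with it the answers to three more questions from \cite[Section 9]{B1}. The grid $\Theta$ is minimal when $p \ge 2$. Every $L$ has a rigid grid of height $p+q+1$. The number of minimal rigid grids is unbounded as $L$ varies.

Beluhov asked, too, whether rigidity, infinitesimal rigidity, and global rigidity (with distinct joints) agree on all rectangular grids. We show that the first two do and that the third does not.

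The proof treats whole rows of the grid as the moving parts. In Section \ref{rows} we divide the rows into blocks of four and into paths which link the blocks in a cycle. In Section \ref{transport} we study a finite-dimensional family of row shapes which can be carried from each row to the next. A short link forces the shape of one block upon the next, whereas a long link has some slack. In Section \ref{inf} we show that the total slack is $2N$, and we count the infinitesimal motions. In Section \ref{flex} we show that they all extend to actual motions. Section \ref{minimal} lists the minimal grids, Section \ref{global} treats global rigidity, and Section \ref{further} collects what remains open.

\section{Preliminaries} \label{prelim}

We write $[i,j)$ for the set of integers $x$ with $i \le x < j$, and $z_+$ for $\max\{z,0\}$. The grid of size $h \times w$ is $[0,w) \times [0,h)$. All our grids have more than one cell. The following symbols keep their meanings throughout:
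\[ s = p+q, \qquad n = p^2+q^2, \qquad a = w-s, \qquad b = h-s. \]

The framework $\F = \F_{h \times w}$ has the cells of the grid as its joints and the moves of $L$ as its bars. A \emph{placement} is a map from the joints to $\R^2$, and the \emph{canonical} placement is the inclusion. Let $X$ be the set of placements in which every bar has length $\sqrt{n}$. The framework is \emph{flexible} if some continuous path in $X$ starts at the canonical placement and has no other point congruent to it. Otherwise it is \emph{rigid}.

An \emph{infinitesimal motion} is a map $u$ from the joints to $\R^2$ such that
\begin{equation} \label{bar}
(z-z') \cdot (u(z)-u(z')) = 0 \quad \text{for every bar } zz'.
\end{equation}
These maps form a vector space $\Inf(\F)$, in which the translations and rotations span a subspace of dimension three. If $\dim \Inf(\F) = 3$, then $\F$ is \emph{infinitesimally rigid}, and this implies that it is rigid \cite{AR}.

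We call $\F$ \emph{smooth} if, near the canonical placement, $X$ is an analytic manifold of dimension $\dim \Inf(\F)$. The placements congruent to the canonical one then form a submanifold of dimension three, and we say that $\F$ has $\dim \Inf(\F) - 3$ \emph{degrees of freedom}. When this number is positive, a curve in $X$ which is not tangent to that submanifold shows that $\F$ is flexible.

The bars are \emph{independent} if the equations \eqref{bar} are linearly independent. This property passes to subframeworks, and by the Implicit Function Theorem it implies smoothness. It holds if and only if $\dim \Inf(\F)$ equals twice the number of joints minus the number of bars. When $a, b \ge 0$, the latter quantity is
\begin{equation} \label{count}
2hw - 2(w-p)(h-q) - 2(w-q)(h-p) = 2(n-ab).
\end{equation}

The bars which leave a joint towards the left are pairwise nonparallel. This gives two simple lemmas. The second one is essentially contained in \cite{B1}.

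\begin{lemma} \label{left}
If every joint of a subframework of $\F$ has at most two bars leading to the left, then the bars of that subframework are independent.
\end{lemma}

\begin{proof}
Given a linear dependence, take a rightmost joint on a bar with a nonzero coefficient. At this joint, one or two nonparallel vectors would be linearly dependent.
\end{proof}

\begin{lemma} \label{easy}
If $h \le s$, then the bars of $\F_{h \times w}$ are independent and $\F_{h \times w}$ is flexible. If $h, w \ge s$ and $\F_{h \times w}$ is infinitesimally rigid, then so is $\F_{h \times (w+1)}$.
\end{lemma}

\begin{proof}
The bars from row $y$ lead to the rows $y+p$, $y-q$ and $y-p$, $y+q$. If $h \le s$, then at most one row of each pair exists, and Lemma \ref{left} applies. No bars lead left from the first column, so $\dim \Inf(\F) \ge 2h \ge 4$ when $h \ge 2$. When $h = 1$, there are no bars at all.

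If $h \ge s$, then at least one row of each pair exists. Each joint of an added column is therefore attached to the old framework by two nonparallel bars.
\end{proof}

Lastly, let $N = N(a,b)$ be the number of residues modulo $n$ which are not of the form $px+qy$ with $x \in [0,a)$ and $y \in [0,b)$. Thus $N = n \ge 5$ if $a \le 0$ or $b \le 0$. Clearly, $N$ is nonincreasing in both arguments. It is also symmetric in them. Indeed, multiplication by the unit $p/q$ modulo $n$ takes $px+qy$ to $py-qx$, and we may then replace $x$ with $a-1-x$.

\section{Rows} \label{rows}

This section is combinatorial. We assume in it that $1 \le b \le s$.

A \emph{step} is a pair of rows $y \to y+k$ with $k \in \{\pm p, \pm q\}$. We call $k$ its \emph{rise} and $e = s-|k|$ its \emph{span}. The bars of the step join $(x,y)$ to $(x \pm e, y+k)$, and there are $2(w-e)$ of them when $w \ge q$. We identify a step with its reverse when only the bars matter. (The graph of rows and steps is the projection graph of \cite{B2}.)

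On the rows in $[0,s)$, consider the steps
\[ y \to y+p \quad (y < q), \qquad y \to y-q \quad (y \ge q). \]
Each of them adds $p$ modulo $s$, so they form a single cycle, which we call the \emph{tour}. It has $q$ steps of span $q$ and $p$ steps of span $p$, and its total span is $n$.

The rows in $[0,b)$ cut the tour into $b$ \emph{arcs}. Arc $j$ is the one which starts at row $j$. We write $j'$ for the row where it ends, and $\ell_j$ for its \emph{length}, the sum of the spans of its steps.

\begin{lemma} \label{slack}
For all $a \ge 0$, we have $N(a,b) = \sum_{j \in [0,b)} (\ell_j - a)_+$.
\end{lemma}

\begin{proof}
Let $\pi(y)$ be the total span of the tour from row $0$ to row $y$. Every step of the tour satisfies $pe \equiv qk \pmod n$. Hence $p\pi(y) \equiv qy$, and $px+qy \equiv p(x+\pi(y))$. So $N$ counts the residues not of the form $\pi(j)+x$ with $j \in [0,b)$ and $x \in [0,a)$. The points $\pi(j)$ cut $\Z/n\Z$ into gaps of lengths $\ell_j$, and gap $j$ contains $(\ell_j-a)_+$ such residues.
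\end{proof}

\begin{lemma} \label{same}
Two arcs of equal length have the same sequence of rises.
\end{lemma}

\begin{proof}
Suppose that arcs $i < j$ are a counterexample. Neither sequence is a prefix of the other. Just before they first differ, the arcs are at rows $y$ and $y+j-i$, where $y < q \le y+j-i$. Arc $j$ next takes a step of span $p$ to row $y+j-i-q < b$, and ends there. Arc $i$ takes a step of span $q$. Thus $\ell_i > \ell_j$, a contradiction.
\end{proof}

For $j \in [0,b)$, \emph{block} $j$ consists of the rows $j$, $j+p$, $j+q$, $j+s$ and of the four steps
\[ j \to j+p, \qquad j \to j+q, \qquad j+p \to j+s, \qquad j+q \to j+s. \]

An arc with just one step has length $p$ or $q$. Any other arc $j$ must begin by going up and end by going down, so that its first step is $j \to j+p$ and its last step is $j'+q \to j'$. What remains when we delete these two steps is the \emph{link} of the arc. It leads from row $j+p$ to row $j'+q$, its total span is $\ell_j - s$, and it may consist of a single row. The links partition the rows in $[b,s)$.

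\begin{lemma} \label{cover}
Every row and every step of the grid belongs to a block or to a link. If row $y$ of a link lies in block $i$, then either $y = i+p$ and $y$ is the first row of the link of arc $i$, or $y = i+q$ and $y$ is the last row of the link of the arc ending at $i$.
\end{lemma}

\begin{proof}
The rows outside $[b,s)$ lie in blocks. A step $y \to y+p$ lies in a block unless $b \le y < q$, and a step $y+q \to y$ lies in a block unless $b \le y < p$. The exceptions are steps of the tour with both ends in $[b,s)$, and so they lie in links.

If $y \in [b,s)$ lies in block $i$, then $y = i+p$ or $y = i+q$. In the first case $i \to y$ is a step of the tour, and in the second case $y \to i$ is.
\end{proof}

We regard blocks and links as subframeworks of $\F$, with the bars of their own steps only.

\section{Transport} \label{transport}

For a sequence $f \colon \Z \to \R^2$, put
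\[ D_e f(x) = f(x+e) - f(x-e), \qquad C_e f(x) = \tfrac12\bigl(f(x+e) + f(x-e)\bigr). \]
Let $V$ be the space of all $f$ with $D_pD_qf = 0$. Equivalently, $D_qf$ has period $2p$; equivalently again, $D_pf$ has period $2q$. Such periodicities are what one expects inside a block from the rhombus lemma of \cite{SW} and the rhombic classes of \cite{B1}. Our use for $V$ is that they can be passed on to rows which lie in no block.

The equation $D_pD_qf = 0$ is a linear recurrence of order $2s$, with characteristic polynomial
\[ \chi(z) = (z^{2p}-1)(z^{2q}-1). \]
An element of $V$ is therefore freely and uniquely determined by its values at any $2s$ consecutive integers, and $\dim V = 4s$. The space $V$ is invariant under shifts. It contains all sequences of period $2p$ or $2q$, as well as the canonical rows $\gamma_y(x) = (x,y)$.

Let $k \in \{\pm p, \pm q\}$ and $e = s-|k|$. For $f \in V$ close to some $\gamma_y$, define
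\[ T_kf = C_ef + \sgn(k)\,\nu(D_ef), \qquad \text{where} \quad \nu(v) = \sqrt{\frac{n}{|v|^2} - \frac14}\; v^\perp \]
and $v^\perp$ is $v$ turned counterclockwise through a right angle. Thus $T_kf(x)$ is at distance $\sqrt n$ from both $f(x-e)$ and $f(x+e)$, and the sign of $k$ selects one of the two such points. If we place row $y$ according to $f$ and row $y+k$ according to $T_kf$, then all bars between them have the correct length.

\begin{lemma} \label{commute}
Near each $\gamma_y$, the map $T_k$ is an analytic map into $V$, and $T_k\gamma_y = \gamma_{y+k}$. Near each $\gamma_y$ we also have $T_{-k}T_kf = f$ and $T_pT_qf = T_qT_pf$.
\end{lemma}

\begin{proof}
The sequence $D_ef$ has period $2|k|$, and it is close to the constant $(2e,0)$. So $\nu(D_ef)$ is well defined, depends analytically on $f$, and belongs to $V$. So does $C_ef$. The formula for $T_k\gamma_y$ is immediate.

The point $f(x)$ is at distance $\sqrt n$ from both points $T_kf(x \pm e)$. The vectors $f(x) - T_kf(x \pm e)$ are periodic in $x$, and hence uniformly close to their canonical values. Therefore $f(x)$ is the point selected by $T_{-k}$.

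Finally, $\nu(D_qf)$ has period $2p$ and $D_pf$ has period $2q$. This gives $D_pT_pf(x) = C_qD_pf(x) = D_pf(x+q)$, and then
\[ T_qT_pf(x) = C_pC_qf(x) + \nu(D_qf(x+p)) + \nu(D_pf(x+q)). \]
The same calculation with $p$ and $q$ exchanged leads to the same expression.
\end{proof}

Let $\tau_k \colon V \to V$ be the derivative of $T_k$ at $\gamma_y$. Differentiating the two distance conditions, we see that it is determined by
\begin{equation} \label{tau}
(\pm e, k) \cdot \tau_kf(x) = (\pm e, k) \cdot f(x \mp e),
\end{equation}
and that it does not depend on $y$. The operators $\tau_k$ commute with shifts. By Lemma \ref{commute}, they commute with each other and $\tau_{-k} = \tau_k^{-1}$.

The \emph{transport} of $f$ along steps of rises $k_1, \ldots, k_t$ is $\tau_{k_t} \cdots \tau_{k_1}f$. By \eqref{tau}, the successive transports of $f$ along a path of steps, restricted to $[0,w)$, form an infinitesimal motion of that path.

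Since $1$ is a root of $\chi$ of multiplicity exactly two, $V$ is the direct sum of the affine sequences and of the space $V_\circ$ of sequences which satisfy the recurrence with characteristic polynomial $\chi(z)/(z-1)^2$. The $\tau_k$ preserve both summands. We write the \emph{affine part} of $f$ as $o + xv$, and we call $o = (o_1,o_2)$ the \emph{offset} of $f$ and $v = (v_1,v_2)$ its \emph{drift}. By \eqref{tau}, the operator $\tau_k$ acts on them by
\begin{equation} \label{affine}
v \mapsto v, \qquad o \mapsto o - \Bigl(kv_2,\ \frac{e^2}{k}\,v_1\Bigr).
\end{equation}

Transport around the whole tour is given by $W = \tau_p^{\,q}\,\tau_{-q}^{\,p}$.

\begin{lemma} \label{monodromy}
The image of $W - I$ is the subspace of $V$ defined by $v_1 = v_2 = o_1 = 0$.
\end{lemma}

\begin{proof}
By \eqref{affine}, $W - I$ takes the affine sequence $o+xv$ to the constant sequence $\bigl(0, -(q^4-p^4)v_1/pq\bigr)$. It remains to show that $W$ has no nonzero fixed vector in $V_\circ$.

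Suppose that it has. Then the complexified fixed space contains a common eigenvector $f$ of the shift, $\tau_p$, and $\tau_{-q}$. We have $f(x) = \zeta^xf(0)$ with $\zeta^{2pq} = 1$ and $\zeta \ne 1$. At least one of the numbers $(\pm e,k) \cdot f(0)$ is nonzero, so by \eqref{tau} the eigenvalue of $\tau_k$ on $f$ is $\zeta^e$ or $\zeta^{-e}$. Hence $\zeta^{q^2+p^2} = 1$ or $\zeta^{q^2-p^2} = 1$. As $L$ is free, both exponents are coprime to $2pq$. This forces $\zeta = 1$, a contradiction.
\end{proof}

\begin{lemma} \label{vanish}
Let $d < 2s$ be an integer, let $J$ and $J'$ be intervals of $2s-d$ integers each, and let $z, z' \in \R^2$ be linearly independent. Let $Y$ be the space of all $f \in V$ such that $z \cdot f$ vanishes on $J$ and $z' \cdot f$ vanishes on $J'$. Then $\dim Y = 2d_+$. If $d \ge 1$, then every drift occurs in $Y$. If $d \ge 2$, then every affine part occurs in $Y$.
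\end{lemma}

\begin{proof}
The components $z \cdot f$ and $z' \cdot f$ are two unrelated scalar solutions of the recurrence. The scalar solutions which vanish on $J$ form a space of dimension $d_+$. For the other claims, enlarging the intervals reduces us to $d = 1$ and $d = 2$. A scalar solution with zero drift satisfies the recurrence given by $\chi(z)/(z-1)$, of order $2s-1$. So, when $d = 1$, the drift is injective on $Y$, and hence bijective onto $\R^2$. A solution with zero affine part satisfies a recurrence of order $2s-2$, and the case $d = 2$ follows in the same way.
\end{proof}

\section{Infinitesimal Flexibility and Rigidity} \label{inf}

This section is devoted to the following theorem.

\begin{theorem} \label{dimension}
If $h, w \ge p+q$, then $\dim \Inf(\F_{h \times w}) = \max\{3, 2N\}$.
\end{theorem}

Most of the work goes into the case
\begin{equation} \label{range}
a \ge q, \qquad 1 \le b \le s,
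\end{equation}
and we assume \eqref{range} until the last four paragraphs of the section. We study blocks first, then links, and then the way they fit together.

\begin{lemma} \label{block}
\textup{(a)} If $f \in V$ and both $f$ and $\tau_kf$ vanish on $[0,w)$, then $f = 0$.

\textup{(b)} Every infinitesimal motion of block $j$ is given on the rows $j$, $j+p$, $j+q$, $j+s$ by $f$, $\tau_pf$, $\tau_qf$, $\tau_p\tau_qf$ for a unique $f \in V$.
\end{lemma}

\begin{proof}
(a) By \eqref{tau}, each component $(\pm e,k) \cdot f$ vanishes on $[0,w)$ and on a translate of it by $e$. That makes $w+e \ge 2s$ consecutive integers.

(b) Every $f \in V$ gives an infinitesimal motion, since $\tau_p$ and $\tau_q$ commute, and this map is injective by (a). Each row of the block lies in two of its steps, so Lemma \ref{left} applies. The infinitesimal motions of the block thus form a space of dimension $8w - 4(w-p) - 4(w-q) = 4s = \dim V$.
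\end{proof}

Now consider an arc $j$ which has a link. Number the rows of the link $0, \ldots, m$ in order. Let $k_t$ and $e_t$ be the rise and the span of the step from its row $t-1$ to its row $t$, and put
\[ \lambda_t = e_1 + \cdots + e_t, \qquad \lambda = \lambda_m = \ell_j - s. \]
The link has $2mw - 2\lambda$ bars. We write an infinitesimal motion of it as $u = (u_0, \ldots, u_m)$, where $u_t \colon [0,w) \to \R^2$.

The \emph{defect space} $\D_j$ consists of all pairs $(u, \varepsilon)$ such that $u$ is an infinitesimal motion of the link, $\varepsilon \in V$, $u_0 = 0$, and $u_m = \varepsilon$ on $[0,w)$. The next lemma is the key step.

\begin{lemma} \label{link}
We have $\dim \D_j = 2(\ell_j-a)_+$. If $\ell_j - a \ge 1$, then every drift occurs as the drift of $\varepsilon$ for some $(u,\varepsilon) \in \D_j$. If $\ell_j - a \ge 2$, then every affine part occurs.
\end{lemma}

\begin{proof}
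Put $d = \ell_j - a = 2s + \lambda - w$. The space $\D_j$ is defined by $2mw - 2\lambda + 4w$ equations in $2(m+1)w + 4s$ unknowns. Hence
\begin{equation} \label{lower}
\dim \D_j \ge 2d.
\end{equation}

Let $(u,\varepsilon) \in \D_j$, and let $\varepsilon_t$ be the transport of $\varepsilon$ backwards from row $m$ of the link to row $t$. The velocity of a joint is determined by those of its two neighbours in an adjacent row, provided that both exist. Induction from the two ends of the link therefore gives
\begin{equation} \label{cones}
u_t = 0 \ \text{ on } [\lambda_t,\ w-\lambda_t), \qquad u_t = \varepsilon_t \ \text{ on } [\lambda-\lambda_t,\ w-\lambda+\lambda_t).
\end{equation}

\emph{Claim. If $w \ge \lambda$ and $\varepsilon = 0$, then $u = 0$.}

Put $\mu_t = \min\{\lambda_t, \lambda-\lambda_t\}$. By \eqref{cones}, $u_t$ vanishes on $[\mu_t, w-\mu_t)$. We show that $u_t(x) = 0$ for all $x \in [\mu_t, w)$, by induction on $x$ for all $t$ at once. We may suppose that $x \ge w-\mu_t$, and so $0 < t < m$. Then
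\[ x - e_t \ge \lambda_{t-1} \ge \mu_{t-1}, \qquad x - e_{t+1} \ge \lambda - \lambda_{t+1} \ge \mu_{t+1}. \]
Thus the joint has two bars leading to the left, one to each adjacent row, and their other ends have zero velocity. So $u_t(x) = 0$. By mirror symmetry, $u_t$ also vanishes on $[0, w-\mu_t)$. As $\mu_t \le w/2$, the claim follows.

\emph{Case 1: $\lambda \ge w$.} The infinitesimal motions with $u_0 = u_m = 0$ are the solutions of $2mw - 2\lambda$ bar equations in $2(m-1)w$ unknowns. If we widen the link to width $\lambda$, then this system becomes square, and by the claim it is nonsingular. Our equations are some of the equations of the wider system, so they are independent. Hence the kernel of the map $(u,\varepsilon) \mapsto \varepsilon$ has dimension $2(\lambda-w) = 2d - 4s$. By \eqref{lower}, this map is onto $V$ and $\dim \D_j = 2d$.

\emph{Case 2: $\lambda < w$.} By the claim, $\varepsilon$ determines $u$. If $m \ge 1$, choose $t \ge 1$ with $\lambda_{t-1} \le \lambda/2 \le \lambda_t$. For $x \in [\lambda_t, w-\lambda+\lambda_t)$, we get from \eqref{cones} that $u_t(x) = \varepsilon_t(x)$ and $u_{t-1}(x-e_t) = 0$. The bar between these two joints gives
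\[ (e_t, k_t) \cdot \varepsilon_t(x) = 0. \]
This holds on an interval of $w - \lambda = 2s-d$ integers. By mirror symmetry, $(-e_t,k_t) \cdot \varepsilon_t$ vanishes on another such interval. If $m = 0$, take $t = 0$; then $\varepsilon_0$ itself vanishes on an interval of $w = 2s-d$ integers.

Either way, $(u,\varepsilon) \mapsto \varepsilon_t$ embeds $\D_j$ into a space $Y$ as in Lemma \ref{vanish}. By \eqref{lower}, it is an isomorphism onto $Y$. The remaining assertions follow from Lemma \ref{vanish}, because transport preserves drifts and acts bijectively on affine parts.
\end{proof}

Call arc $j$ \emph{short} if $\ell_j \le a$ and \emph{long} otherwise. Since $a \ge q$, all arcs with a single step are short, and so every long arc has a link.

We set up a linear system as follows. Its unknowns are a sequence $f_j \in V$ for each $j \in [0,b)$, and a map $u^j$ from the joints of the link to $\R^2$ for each long arc $j$. Its equations are these.
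\begin{itemize}
\item[(S1)] For each short arc $j$, the transport of $f_j$ along the arc is $f_{j'}$.
\item[(S2)] For each long arc $j$, the map $u^j$ satisfies \eqref{bar} on the bars of the link.
\item[(S3)] For each long arc $j$, the map $u^j$ agrees with $\tau_pf_j$ on the first row of the link and with $\tau_qf_{j'}$ on the last row.
\end{itemize}
Let $Z$ be the space of solutions. To \emph{assemble} a solution, we assign $f_j$, $\tau_pf_j$, $\tau_qf_j$, $\tau_p\tau_qf_j$ to the rows of block $j$, the successive transports of $f_j$ to the link of a short arc $j$, and $u^j$ to the link of a long arc $j$. All sequences are restricted to $[0,w)$.

\begin{lemma} \label{assemble}
Assembly is a well-defined isomorphism from $Z$ to $\Inf(\F)$.
\end{lemma}

\begin{proof}
First we check that a row which is assigned several values receives the same one each time. For the rows in $[b,s)$, this follows from Lemma \ref{cover}, (S1), and (S3). If both $j$ and $j+p$ are in $[0,b)$, then $j \to j+p$ is an arc. If both $j$ and $j+q$ are, then $j+q \to j$ is an arc. These arcs are short, and so
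\begin{equation} \label{overlap}
f_{j+p} = \tau_pf_j \quad \text{and} \quad f_{j+q} = \tau_qf_j
\end{equation}
whenever the left-hand sides are defined. A row $y < b$ can lie only in blocks $y$, $y-p$, $y-q$, and by \eqref{overlap} each of them assigns $f_y$ to it. A row $j+s$ can lie only in blocks $j$, $j+p$, $j+q$, and each of them assigns $\tau_p\tau_qf_j$ to it. By Lemma \ref{cover}, the assembled map is defined on all joints and satisfies \eqref{bar} on all bars.

Assembly is injective by Lemma \ref{block}. To see that it is surjective, let $u \in \Inf(\F)$. Lemma \ref{block}(b) provides the $f_j$, and we take each $u^j$ to be a restriction of $u$. Then (S2) and (S3) hold.

If $j \to j+p$ is an arc, then blocks $j$ and $j+p$ share the rows $j+p$ and $j+s$. So both $f_{j+p} - \tau_pf_j$ and its image under $\tau_q$ vanish on $[0,w)$, and Lemma \ref{block}(a) gives (S1). An arc $j+q \to j$ is handled in the same way, with $p$ and $q$ exchanged.

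Lastly, let $j$ be a short arc with a link. Subtract the successive transports of $f_j$ from $u$ on the link, and subtract the last of them from $\tau_qf_{j'}$. The two differences form an element of $\D_j$, which is zero by Lemma \ref{link}. So (S1) holds, and $u$ agrees with the assembled map on this link too.
\end{proof}

We can now compute $\dim Z$. For a long arc $j$, the same subtraction turns (S2) and (S3) into the choice of an element of $\D_j$. If $\varepsilon_j \in V$ is its second component, then $f_{j'}$ is the transport of $f_j$ plus $\tau_{-q}\varepsilon_j$. Thus $f_0$ and these elements determine everything as we go around the tour. The only condition on them is that we must come back to $f_0$:
\begin{equation} \label{closure}
(W-I)f_0 + \sum_{j \text{ long}} W_j\varepsilon_j = 0.
\end{equation}
Here $W_j$ is the transport along the tour from row $j'+q$ to row $0$.

The left-hand side of \eqref{closure} is a linear map from $V \oplus \bigoplus_{j \text{ long}} \D_j$ to $V$. By Lemmas \ref{slack} and \ref{link}, its domain has dimension $\dim V + 2N$. Consequently,
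\[ \dim Z = 2N + \kappa, \]
where $\kappa$ is the dimension of its cokernel. By Lemma \ref{monodromy}, $\kappa$ is the codimension in $\R^3$ of the span of the triples $(v_1,v_2,o_1)$ of all sequences $W_j\varepsilon_j$. There are four cases.

If $N = 0$, then there are no long arcs, and $\kappa = 3$.

If $N = 1$, then there is one long arc. Its defect space has dimension two and yields every drift, and so $\kappa = 1$.

If some arc has $\ell_j \ge a+2$, then it yields every affine part, and $\kappa = 0$.

In the remaining case, there are two arcs $i \ne j$ of length $a+1$. By Lemma \ref{same}, they have the same defect space. Choose an element of it for which $\varepsilon$ has drift $(0,1)$, and let $o_1$ be the first coordinate of the offset of $\varepsilon$. The rises from row $j'+q$ to row $0$ add up to $-(j'+q)$. So, by \eqref{affine}, the triples of $W_i\varepsilon$ and $W_j\varepsilon$ are
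\[ (0,\ 1,\ o_1+i'+q) \quad \text{and} \quad (0,\ 1,\ o_1+j'+q). \]
Their difference is a nonzero multiple of $(0,0,1)$. Since every drift occurs as well, $\kappa = 0$.

Thus $\dim Z = \max\{3, 2N\}$ in all cases, and Lemma \ref{assemble} proves Theorem \ref{dimension} under the assumption \eqref{range}.

We now drop that assumption. By transposition, we may suppose that $a \ge b \ge 0$. Three situations are not yet covered.

If $b = 0$, then the bars are independent by Lemma \ref{easy}, and \eqref{count} gives $\dim \Inf(\F) = 2n = 2N$.

If $b > s$, then we compare with $a = b = s$. There every arc is a single step, so $N = 0$ and the framework is infinitesimally rigid. Both properties persist on larger grids, the second one by Lemma \ref{easy} and transposition.

Finally, let $1 \le b \le a < q$. Whenever $b \le q$, every arc begins with a step of span $q$. Lemma \ref{slack} then gives $N(a,b) = n-ab$ for all $a \le q$. In particular, $N(q,q-1) = p^2+q \ge 2$. The pair $(q,q-1)$ satisfies \eqref{range}, and so for it the space of infinitesimal motions has exactly the dimension \eqref{count}. The bars on that grid are therefore independent. Our grid is a subgrid of it, and so its bars are independent too, and $\dim \Inf(\F) = 2(n-ab) = 2N$. Theorem \ref{dimension} is proved.

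\section{Flexibility} \label{flex}

An infinitesimal motion need not extend to an actual one when the bars are dependent, as they often are here. For leaper frameworks on grids, it always does.

\begin{theorem} \label{smooth}
If $h, w \ge p+q$ and $N \ge 2$, then $\F_{h \times w}$ is smooth and flexes with exactly $2N-3$ degrees of freedom.
\end{theorem}

Like Beluhov \cite[Section 6]{B1}, we apply the Implicit Function Theorem to a reduced system from which the redundant equations have been eliminated. His system is built on rhombic classes. Ours is the nonlinear version of (S1)--(S3).

\begin{proof}
Suppose that $a \ge b$. We have just seen that, outside the range \eqref{range}, either $N = 0$ or the bars are independent. So we may assume \eqref{range}.

Take as unknowns a sequence $f_j \in V$ near $\gamma_j$ for each $j \in [0,b)$, and a placement near the canonical one for the link of each long arc. Impose (S1) and (S3) with $T_k$ in place of $\tau_k$. In place of (S2), require that every bar of these links has squared length $n$. This is an analytic system. The canonical data solve it, and its linearisation there is (S1)--(S3).

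Let us charge the $4s$ unknowns of $f_j$ to arc $j$. A short arc then has as many unknowns as equations. A long arc, whose link has $m$ steps and total span $\lambda = \ell_j - s$, has an excess of
\[ 4s + 2(m+1)w - (2mw-2\lambda) - 4w = 2(\ell_j - a) \]
unknowns. By Lemma \ref{slack}, the total excess is $2N$. But the kernel $Z$ of the Jacobian also has dimension $2N$, and so the Jacobian is surjective. Near the canonical solution, the solutions therefore form an analytic manifold $M$ of dimension $2N$ with tangent space $Z$.

Assemble each solution as before, with $T_k$ in place of $\tau_k$. The first paragraph of the proof of Lemma \ref{assemble} used only that $\tau_{-k}$ inverts $\tau_k$ and that $\tau_p$ and $\tau_q$ commute. By Lemma \ref{commute}, it applies here too, and we obtain a well-defined placement in which every bar has length $\sqrt n$. This is an analytic map from $M$ to $X$. Its derivative at the canonical solution is the isomorphism of Lemma \ref{assemble}, and so it is an immersion there.

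On the other hand, choose a maximal independent set of bars. Near the canonical placement, their length equations define an analytic manifold $X' \supseteq X$ of dimension $\dim \Inf(\F) = 2N$. The image of $M$ contains a neighbourhood of the canonical placement in $X'$, because $M$ and $X'$ have the same dimension. Hence $X$ and $X'$ coincide near that placement.
\end{proof}

This gives the classification.

\begin{theorem} \label{main}
On every grid with more than one cell, the following are equivalent: \textup{(a)} the framework of $L$ is rigid; \textup{(b)} it is infinitesimally rigid; \textup{(c)} $N \le 1$.
\end{theorem}

\begin{proof}
If a side of the grid is less than $s$, then all three statements are false, by Lemma \ref{easy} and since $N = n$. Otherwise, (c) implies (b) by Theorem \ref{dimension}, (b) implies (a), and (a) implies (c) by Theorem \ref{smooth}.
\end{proof}

\section{Minimal Grids} \label{minimal}

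A grid is \emph{minimally rigid} if the framework of $L$ is rigid on it and flexible on all its proper subgrids with more than one cell. We now list these grids.

Run the subtractive Euclidean algorithm on $p$ and $q$, with a weight attached to each number. A \emph{stage} of the algorithm is a quadruple $(r,g;\,r',g')$. The first stage is $(p,q;\,q,p)$, and the stage after $(r,g;\,r',g')$ is
\[ (r,\ g;\ r'-r,\ g+g') \ \text{ if } r < r', \qquad (r-r',\ g+g';\ r',\ g') \ \text{ if } r > r'. \]
The last stage is the one with $r = r' = 1$.

\begin{theorem} \label{list}
Up to transposition, the minimally rigid grids of $L$ are exactly the following:
\begin{itemize}
\item[\textup{(a)}] for each stage, the grid of size $(s+r+r'-1) \times (s+g+g'-1)$;
\item[\textup{(b)}] for each stage with $r, r' \ge 2$, the grid of size $(s+\max\{r,r'\}) \times (s+g+g')$.
\end{itemize}
\end{theorem}

We need the lengths of the arcs. They are given by a form of the classical three-gap theorem for the return times of a rotation (see \cite{S}), whose short proof we include.

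\begin{lemma} \label{gaps}
Let $(r,g;\,r',g')$ be a stage, and let $\max\{r,r'\} \le b \le r+r'$. Then
\[ (j', \ell_j) = \begin{cases} (j+r,\ g) & \text{for } 0 \le j < b-r,\\ (j+r-r',\ g+g') & \text{for } b-r \le j < r',\\ (j-r',\ g') & \text{for } r' \le j < b. \end{cases} \]
\end{lemma}

\begin{proof}
For the first stage and $b = s$, this is the definition of the tour. Suppose that it holds for some stage with $b = r+r'$, and lower $b$ within the given range. Each row $y \in [b, r+r')$ ceases to cut the tour. The arc into it comes from row $y-r < b$, and the arc out of it leads to row $y-r' < b$. These two arcs merge into one of length $g+g'$, which proves the formula. For $b = \max\{r,r'\}$, the formula is the one for the next stage at the top of its range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
For $1 \le b < s$, let $a^*(b)$ be the least $a$ with $N(a,b) \le 1$. The ranges $\max\{r,r'\} \le b < r+r'$ of the stages partition $[1,s)$. Within such a range, the longest arcs have length $g+g'$, and there are $r+r'-b$ of them. By Lemma \ref{slack},
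\[ a^*(b) = \begin{cases} g+g'-1 & \text{if } b = r+r'-1,\\ g+g' & \text{if } \max\{r,r'\} \le b \le r+r'-2. \end{cases} \]
From one stage to the next, $g+g'$ grows by at least $q \ge 2$.

By Theorem \ref{main}, the minimally rigid grids with $b < s$ are those with $a = a^*(b)$ for which either $b = 1$ or $a^*(b-1) > a^*(b)$. These are exactly the grids in (a) and (b). The first of them has $a = b = s-1$. So a minimally rigid grid with $b \ge s$ has $a < s$, and it is the transpose of a listed grid.
\end{proof}

The first stage yields Beluhov's grid $\Phi$ and, when $p \ge 2$, his grid $\Theta$. The later stages yield new grids. Here are some examples.
\[ \begin{array}{c|l}
(p,q) & \text{minimally rigid grids, up to transposition}\\ \hline
(1,2) & 5 \times 5,\ \ 4 \times 7\\
(2,3) & 9 \times 9,\ \ 8 \times 10,\ \ 7 \times 12,\ \ 6 \times 17\\
(1,4) & 9 \times 9,\ \ 8 \times 13,\ \ 7 \times 17,\ \ 6 \times 21\\
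(3,4) & 13 \times 13,\ \ 11 \times 14,\ \ 10 \times 17,\ \ 9 \times 24,\ \ 8 \times 31
\end{array} \]

\begin{corollary} \label{answers}
\textup{(a)} The grid of height $p+q+1$ and width $w$ is rigid for $L$ if and only if $w \ge p^2+q^2+p+q-1$.

\textup{(b)} When $p \ge 2$, the grid $\Theta$ is minimally rigid.

\textup{(c)} The $(1,q)$-leaper has exactly $q$ minimally rigid grids up to transposition. In particular, their number is not bounded over all free leapers.
\end{corollary}

\begin{proof}
Part (a) follows from $N(a,1) = (n-a)_+$ for $a \ge 0$. Parts (b) and (c) follow from Theorem \ref{list}.
\end{proof}

By (a), the ``only if'' half of the conjecture of Solymosi and White fails for every $L$, including the knight.

\section{Global Rigidity} \label{global}

Following \cite{B1}, we call $\F$ \emph{globally rigid with distinctness} if every injective placement in $X$ is congruent to the canonical one. Beluhov proved that this holds on $\Phi$ and $\Theta$. On thin grids, it can fail however long the grid is.

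\begin{theorem} \label{fold}
Let $p \ge 3$, $h \le 2q$, and $w \ge 2$. Then $\F_{h \times w}$ is not globally rigid with distinctness.
\end{theorem}

\begin{proof}
We keep the rows straight and stack them in a different order. Let $\beta = 1$ if $p$ is odd and $\beta = 2$ if $p$ is even. Then $\beta < p$, $\beta \equiv p \pmod 2$, and $\beta$ is coprime to $q$. Choose $\varphi \colon \Z \to \Z$ with $\varphi(j+1) - \varphi(j) = \pm 1$ and $\varphi(j+p) = \varphi(j) + \beta$ for all $j$. Put
\[ \eta(ip+jq) = i\beta + q\varphi(j). \]
This is well defined on $\Z$, since the right-hand side is unchanged by $(i,j) \mapsto (i-q,j+p)$. We have
\[ \eta(y+p) - \eta(y) = \beta, \qquad |\eta(y+q) - \eta(y)| = q. \]
If $\eta(y) = \eta(y')$, then reduction modulo $q$ shows that $y \equiv y' \pmod q$. For two different rows of our grid this would mean $|y-y'| = q$, which the second identity excludes. So $\eta$ is injective on $[0,h)$.

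Define positive numbers $\xi$ and $\theta$ by
\[ \xi^2 = \frac{n(q^2-\beta^2)}{q^4-p^2\beta^2}, \qquad \theta^2 = \frac{n(q^2-p^2)}{q^4-p^2\beta^2}. \]
Then $q^2\xi^2 + \beta^2\theta^2 = p^2\xi^2 + q^2\theta^2 = n$. Hence $(x,y) \mapsto (\xi x, \theta\eta(y))$ is an injective placement in $X$. If $\xi = 1$, then these equations give $\theta = 1$ and $\beta = p$, which is false. So adjacent joints of a row are not at distance one, and the placement is not congruent to the canonical one.
\end{proof}

Since $p+q+1 \le 2q$, Corollary \ref{answers}(a) and Theorem \ref{fold} show that every free leaper with $p \ge 3$ has a framework which is infinitesimally rigid but not globally rigid with distinctness. One example is the $(3,4)$-leaper on the $8 \times 31$ grid.

\section{Further Work} \label{further}

Theorems \ref{smooth} and \ref{main} describe leaper frameworks on all grids near the canonical placement. They do not tell us on which grids these frameworks are globally rigid with distinctness, and Theorem \ref{fold} shows that the answer is different. For $p \ge 3$, it would be interesting to know the least height of a globally rigid grid, which lies between $2q+1$ and $p+2q$. For $p \le 2$, we do not know whether rigidity implies global rigidity with distinctness.

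Beluhov asked whether every flexible leaper framework on a grid can flex while keeping all its symmetries. Since these frameworks are smooth, it would be enough to find a nontrivial infinitesimal motion which is invariant under the symmetries.

His questions about leapers in three or more dimensions are not addressed here either. In the plane, $N$ counts the cosets of the lattice spanned by the two perpendicular moves $(q,p)$ and $(p,-q)$ which are missed by a box. We wonder if some covering condition of this kind decides rigidity in higher dimensions as well.

\end{document}
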